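# Short proofs for geometric group testing, and the tight bound for two defectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berendsohn and Kozma bounded the number of points in $\mathbb R^d$ among which $t$ defectives can be identified by $n$ non-adaptive axis-parallel box tests. We give short, self-contained proofs of all their main results. The upper bounds come from counting consecutive points on a line, and need no rectangle coverings or Zarankiewicz-type theorems. One construction replaces their three constructions of disjunct systems. We also close the gap for two defectives in the plane: the answer is $\Theta(n^{5/3})$.

## 1. Introduction

A *configuration* consists of a finite set $X\subset\mathbb R^d$ of *items* and a family of closed axis-parallel boxes, called *tests*. It is

- *$t$-separable* if no two distinct $t$-element subsets of $X$ meet exactly the same tests;
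- *$t$-disjunct* if, for every item $x$ and any $t$ other items, some test contains $x$ and none of the others.

A $t$-disjunct configuration is $t$-separable. Let $S_t^d(n)$ and $D_t^d(n)$ be the largest number of items in a $t$-separable, respectively $t$-disjunct, configuration with at most $n$ tests. In asymptotic notation, all parameters other than $n$ are fixed.

### Known results

Berendsohn and Kozma [1] introduced the problem. Their main results are the following seven bounds, numbered as their theorems are.

| | Bound | Range |
|---|---|---|
| BK1 | $S_3^2(n)=\Omega(n^{3/2})$ and $S_t^2(n)=\Omega(n^{1+2/t})$ | even $t\ge6$ |
| BK2 | $D_t^d(n)=\Omega(n^{1+\lfloor (d-1)/t\rfloor})$ | $d,t\ge1$ |
| BK3 | $D_t^d(n)=\Omega(n^{1+1/(t-d+2)})$ | $t\ge d\ge2$ |
| BK4 | $D_t^d(n)=\Omega(n^{(d+1)/t})$ | $d,t\ge2$ |
| BK5 | $S_2^d(n)=O(n^{d-1/3})$ | $d\ge2$ |
| BK6 | $S_t^d(n)=O(n^{d-1/2})$ | $d\ge2,\ t\ge3$ |
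| BK7 | $D_t^d(n)=O(n^{d-1+1/\min(d,t)})$ | $d,t\ge2$ |

They also observe that $S_1^d(n)=O(n^d)$, which is tight by BK2. This shows that the condition $d\ge2$ in BK3, left implicit in [1], is necessary.

Their headline case is that of two defectives in the plane:
$$\Omega(n^{3/2})\le S_2^2(n)\le O(n^{5/3}).$$
They pose closing this gap as a particular challenge. We know of no other proofs of BK1–BK7 and no later improvements.

### What is new

We prove the following four theorems from scratch. Together they contain BK1–BK7 at full strength.

**Theorem A.** $S_2^2(n)=\Theta(n^{5/3})$, and $S_2^d(n)=O(n^{d-1/3})$ for all $d\ge2$.

**Theorem B.** Let $2\le e\le d$. Then $D_t^d(n)=O(n^{d-1+1/e})$ for $t\ge e$, and $S_t^d(n)=O(n^{d-1+1/e})$ for $t\ge 2e-1$.

**Theorem C.** Let $d,t,k,s$ be positive integers. Then $D_t^d(n)=\Omega(n^{k/s})$ in each of these cases:

- (a) $t(k-1)^s<d^s$;
- (b) $k=s+1$ and $\binom{s+d-1}{d-1}>t$;
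- (c) $k=d+1$ and $s=t\ge2$.

**Theorem D.** $S_3^2(n)=\Omega(n^{3/2})$, and $S_{2r}^2(n)=\Omega(n^{1+1/r})$ for $r\ge3$.

The next table shows how each known bound follows, and what in its original proof is no longer needed.

| Bound | Follows from | No longer needed |
|---|---|---|
| BK1 | D | case analysis on three types of points |
| BK2 | C(a), with $s=1$, $k=1+\lfloor\frac{d-1}t\rfloor$ | hyperplane arrangement and its conversion to boxes |
| BK3 | C(b), with $s=t-d+2$, as $\binom{t+1}{d-1}>t$ | iterated "long rectangle" construction |
| BK4 | C(c) | subspace grid and its projection |
| BK5 | A | Kővári–Sós–Turán theorem [7], weighted covering, stabbing lemma |
| BK6 | B, with $e=2$ | a Füredi–Hajnal bound [4], second covering and stabbing lemma |
| BK7 | B, with $e=\min(d,t)$ | third covering and stabbing lemma |

The simpler proofs also give stronger results.

- The lower bound in Theorem A settles the challenge above. With Theorem B it shows that $D_2^2(n)$ and $S_3^2(n)$ are both $o(S_2^2(n))$. This answers Open Question 2 of [1], and the case $t=2$ of Open Question 1.
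- Theorem B improves BK6 whenever $d\ge3$ and $t\ge5$.
- Theorem C(a), with $k=\lfloor d/2\rfloor+1$ and $s=\lfloor\log_2t\rfloor+1$, gives an exponent of order $d/\log t$ in place of $d/t$. Theorem C(b) gives, for example, $D_5^3(n)=\Omega(n^{3/2})$ in place of $\Omega(n^{5/4})$.

For general $d$ and $t$, the correct exponents remain open.

### Credit for ideas

The reduction to a grid, slicing, and the obstructions behind the upper bounds (rectangles, stars and Z-shapes) come from [1]. So do the configuration in Theorem D and its lexicographic embedding. Looking at consecutive entries of a row is a standard device for forbidden submatrices; see [4].

The equation $u_3+v_3=u_2v_2$ in Section 3.1 defines the classical point–line incidence graph without 4-cycles [7]. The point set in Section 3.2 is essentially Faure's [3], and is also a Reed–Solomon code in the sense of Rosenbloom and Tsfasman [6]. Its case $s=1$ is the Kautz–Singleton design [5]. Residue classes of integers were used as tests in [2].

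## 2. Upper bounds

We may assume $|X|\ge2t$. Then separability and disjunctness pass from $t$ to every smaller positive integer, since a counterexample can be padded with further items. In particular, no two items lie in exactly the same tests.

**Grid form.** Put $N=2n+1$. Enlarge the $n$ tests slightly, without changing which items they contain, so that on each axis their $2n$ endpoints differ from each other and from all item coordinates. These endpoints cut the axis into $N$ intervals. Replace each item coordinate by the number of its interval, and move the $j$-th endpoint to $j+\frac12$.

Containment is unchanged, so the items remain distinct. Now $X\subseteq\{1,\dots,N\}^d$, and on each axis the endpoints of the tests are distinct half-integers. This already gives $S_1^d(n)=O(n^d)$.

**Slices.** Fixing $d-e$ coordinates splits $X$ into $N^{d-e}$ configurations of dimension $e$, each of which inherits separability or disjunctness. Hence, for $e\le d$ and $u\le t$,
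$$S_t^d(n)=O\big(n^{d-e}S_u^e(n)\big),\qquad D_t^d(n)=O\big(n^{d-e}D_u^e(n)\big).\tag{1}$$

**Successors.** The *$i$-successor* of an item $x$ is the next item after $x$ on the line through $x$ parallel to axis $i$, if there is one. Given an integer $1\le L\le N$, call $x$ *$i$-far* if it has no $i$-successor within distance $L$.

Cut each grid line in direction $i$ into $\lceil N/L\rceil\le 2N/L$ blocks of at most $L$ consecutive positions. Only the last item of a block can be $i$-far, so
$$\text{at most } 2N^d/L \text{ items are } i\text{-far}.\tag{2}$$

### 2.1. The upper bound in Theorem A

Take a 2-separable planar configuration in grid form.

**Claim.** For any columns $a<b$, at most $2(b-a)+1$ rows have an item in both columns.

*Proof.* A test that meets exactly one of the two columns has a vertical side between them. So there are at most $b-a$ such tests. The lines through their horizontal sides cut the plane into at most $2(b-a)+1$ bands.

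Suppose two rows $y,y'$ in the same band have items in both columns. Consider the pairs
$$\{(a,y),(b,y')\}\quad\text{and}\quad\{(a,y'),(b,y)\}.$$
Every test either meets both columns or neither, or else meets both rows or neither. In each case it meets both pairs or neither. This contradicts 2-separability. ∎

An item $(a,y)$ that is not 1-far has a successor $(b,y)$ with $a<b\le a+L$. There are at most $NL$ choices of $(a,b)$, and by the claim at most $2L+1$ choices of $y$ for each. With (2), we get
$$|X|\le \frac{2N^2}{L}+NL(2L+1).$$
Taking $L=\lceil N^{1/3}\rceil$ gives $S_2^2(n)=O(n^{5/3})$. Then (1) gives $S_2^d(n)=O(n^{d-1/3})$. ∎

### 2.2. Proof of Theorem B

Call an item *exposed* if one of its $d$ successors is missing, or if some test contains it and none of its successors.

**Lemma.** A configuration in grid form has $O(n^{d-1+1/d})$ exposed items.

*Proof.* Let $x$ be exposed and not $i$-far for any $i$. Charge $x$ to a test $R$ that contains $x$ and none of its successors.

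Let $c$ be the corner of $R$ with the largest coordinates. The $i$-successor of $x$ lies outside $R$, so $c_i-L<x_i<c_i$ for every $i$. Given $R$, there are thus at most $L^{d-1}$ choices for $x_1,\dots,x_{d-1}$. These determine $x$, since $x$ is the last item of $R$ on its line in direction $d$.

By (2), the number of exposed items is therefore at most
$$\frac{2dN^d}{L}+nL^{d-1}.$$
Take $L=\lceil N^{1-1/d}\rceil$. ∎

In a $d$-disjunct configuration every item is exposed. Hence
$$D_d^d(n)=O(n^{d-1+1/d}).\tag{3}$$

Now take a $(2d-1)$-separable configuration. Let $x$ be an unexposed item and let $y$ be its 1-successor. We show that $y$ is exposed in the mirror configuration, obtained by reversing the first axis.

This is clear if $y$ lacks a successor in one of the directions $2,\dots,d$. Otherwise, let $Z$ consist of the $2d-2$ successors of $x$ and $y$ in those directions. Some test distinguishes $Z\cup\{x\}$ from $Z\cup\{y\}$. It misses $Z$ and contains exactly one of $x$ and $y$. Since $x$ is unexposed, it contains $y$. In the mirror configuration $x$ is the 1-successor of $y$, so this test exposes $y$.

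The map $x\mapsto y$ is injective. Applying the lemma to the configuration and to its mirror gives
$$S_{2d-1}^d(n)=O(n^{d-1+1/d}).\tag{4}$$
Theorem B follows from (3) and (4) in dimension $e$, together with (1). ∎

## 3. Lower bounds

Let $q$ be a prime, and identify $\mathbb F_q$ with the digits $0,\dots,q-1$. All the geometry we need is in one observation.

**Prefix principle.** Give each item $d$ words of a fixed length over $\mathbb F_q$, and read the $i$-th word as the base-$q$ expansion of its $i$-th coordinate. The words with a given prefix form an interval. So *prescribing a prefix, possibly empty, of each of the $d$ words defines a box.*

Each construction below has $q^k$ items and $O(q^s)$ tests, for some fixed $k,s$ and all large primes $q$. By Bertrand's postulate, this gives $\Omega(n^{k/s})$ items with at most $n$ tests, for all large $n$.

### 3.1. The lower bound in Theorem A

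The items are the $q^5$ pairs $(u,v)$ of words $u=u_1u_2u_3$ and $v=v_1v_2v_3$ that satisfy
$$u_3+v_3=u_2v_2\quad\text{in }\mathbb F_q.\tag{5}$$
For each $j\in\{0,1,2,3\}$, take all tests that prescribe the first $j$ digits of $u$ and the first $3-j$ digits of $v$. These are $4q^3$ rectangles, and they include every row and every column. We show that the configuration is 2-separable.

Suppose two distinct pairs of items meet the same tests. They occupy the same rows and the same columns, so they are
$$\{(u,v),(u',v')\}\quad\text{and}\quad\{(u,v'),(u',v)\}$$
for some $u\ne u'$ and $v\ne v'$. Given $v$, equation (5) determines $u_3$ from $u_2$. Hence $(u_1,u_2)\ne(u_1',u_2')$, and likewise $(v_1,v_2)\ne(v_1',v_2')$.

The alternating sum of (5) over the four items gives
$$(u_2-u_2')(v_2-v_2')=0.$$
By symmetry, assume $u_2=u_2'$. Then $u_1\ne u_1'$. So the test that prescribes $u_1,v_1,v_2$ contains $(u,v)$ and none of the other three items. It distinguishes the two pairs, a contradiction. ∎

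### 3.2. Proof of Theorem C

Let $q\ge d$. The items are the $q^k$ polynomials $f\in\mathbb F_q[z]$ of degree less than $k$. Let $G$ be the set of the $\binom{s+d-1}{d-1}$ polynomials
$$g=(z-1)^{e_1}\cdots(z-d)^{e_d},\qquad e_i\ge0,\quad e_1+\dots+e_d=s.$$
The tests are the residue classes modulo the members of $G$. There are $|G|\,q^s$ of them.

Let the $i$-th word of $f$ list its first $k+s$ coefficients in powers of $z-i$, starting with the constant term. Prescribing $f$ modulo $g$ is the same as prescribing $f$ modulo $(z-i)^{e_i}$ for every $i$. That prescribes the first $e_i$ digits of the $i$-th word, so the tests are boxes.

Consider an item $f$ and other items $f_1,\dots,f_t$. The differences $h_j=f-f_j$ are nonzero and have degree at most $k-1$. It suffices to find $g\in G$ that divides no $h_j$, because then the class of $f$ modulo $g$ contains no $f_j$.

**(a)** Of the $d^s$ tuples $(i_1,\dots,i_s)\in\{1,\dots,d\}^s$, at most $(k-1)^s$ consist entirely of roots of a given $h_j$. Since $t(k-1)^s<d^s$, some tuple contains a non-root of each $h_j$. Take $g=(z-i_1)\cdots(z-i_s)$.

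**(b)** Each $h_j$ has degree at most $s$, so it has at most one monic divisor of degree $s$. Since $|G|>t$, some $g\in G$ divides none of them.

**(c)** Take $g=(z-i_1)\cdots(z-i_t)$, where $i_j\in\{1,\dots,d\}$ is a non-root of $h_j$ whenever one exists. Any remaining $h_j$ has degree at most $d$ and vanishes at $1,\dots,d$, so it is squarefree. If there are such $j$, choose their $i_j$ so that $g$ has a repeated factor, which is possible as $t\ge2$. Then $g$ divides no $h_j$. ∎

### 3.3. Proof of Theorem D

Let $r\ge2$. The items are the $q^{r+1}$ words of length $r+1$. Place each in the plane using the word and its reverse. The tests are the $(r+1)q^r$ *lines*, where a line in direction $i$ prescribes every digit except the $i$-th. A line prescribes a prefix of the word and a prefix of its reverse, so it is a rectangle.

Suppose distinct sets $A,B$ of equal size meet the same lines. We must show that $|A|\ge4$ if $r=2$, and that $|A|\ge2r+1$ if $r\ge3$.

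Pick $a\in A\setminus B$ and $b\in B\setminus A$. The system of lines is invariant under permuting positions, so we may assume that $a$ and $b$ have different last digits. We count the words of $A$ that end in each of these two digits.

*Words ending like $b$.* The lines through $b$ in directions $1,\dots,r$ all meet $A$, and any two of them share only $b\notin A$. This gives $r$ words of $A$.

*Words ending like $a$.* For $i\le r$, the line through $a$ in direction $i$ contains a word $b^i\in B$, which differs from $a$ exactly in position $i$. Let $i'$ follow $i$ in the cyclic order on $\{1,\dots,r\}$. The line through $b^i$ in direction $i'$ contains a word $a^i\in A$. The set of positions where $a^i$ differs from $a$ is $\{i\}$ or $\{i,i'\}$.

If $r=2$, the two words $a,a^1$ give $|A|\ge2+2=4$. If $r\ge3$, the $2r$ sets $\{i\}$ and $\{i,i'\}$ are all different. So $a,a^1,\dots,a^r$ are distinct, and $|A|\ge r+(r+1)=2r+1$. ∎
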